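# Computational Limits of Capacity Optimality in Coded Large Random Matrix Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether the constrained capacity of a large random matrix system (LRMS) with discrete signaling can be achieved by *any* code with a polynomial-time decoder. At high signal-to-noise ratio (SNR), we show that this question is equivalent to a worst-case question about lattices. Assume that the minimum distance of a lattice cannot be approximated efficiently within a polynomial factor. Then, with $N$ inputs drawn from a $Q$-ary pulse amplitude constellation, no efficiently decodable code carries more than $\log Q+\frac12\log N+O(\log\log N)$ bits per received symbol, at any SNR polynomial in $N$. At a fixed load $\beta>1$ and with large constellations, efficient receivers therefore reach only a fraction $1/\beta$ of capacity, which a linear detector already attains. If the lattice assumption is false, the full high-SNR slope of capacity is efficiently achievable. For binary signaling under heavy load, the efficiently achievable fraction of capacity is arbitrarily small. The separations require an SNR that grows with the dimension.

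## I. Introduction

### A. Large Random Matrix System (LRMS) and Capacity Optimality

An LRMS is the channel
$$\mathbf y=\mathbf A\mathbf x+\mathbf n,\tag{1}$$
where the $M\times N$ matrix $\mathbf A$ has independent and identically distributed Gaussian (IIDG) entries, $\mathbf n$ is white Gaussian noise, and the entries of $\mathbf x$ belong to a constellation $\mathcal S$. The load is $\beta=N/M$. For fixed $\beta$, $\mathcal S$ and SNR, the constrained capacity was determined in [2], [3].

Liu, Liang, Ma and Ping [1] showed that approximate message passing (AMP) [4] achieves this capacity under three conditions. State evolution must hold for the coded system, a matched code must exist, and the uncoded state evolution must have a single fixed point. The last condition concerns the channel itself, and it fails over a range of SNRs in heavily loaded systems. It reappears in the extensions [5], [6].

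Behind these results lies a question that is not tied to AMP. *For every discrete constellation, load and SNR, does some code achieve the constrained capacity with a decoder of polynomial complexity?* The NP-hardness of optimal detection does not answer it, since the matrix is random and the designer chooses the code.

### B. Contributions of this Paper

We distinguish two limits on the rate.

- The *capacity* is the highest reliable rate with an unrestricted decoder.
- The *efficient capacity* is the highest reliable rate with a decoder of size polynomial in $N$.

We relate the second limit to GapSVP, the problem of approximating the minimum distance of a lattice. Its worst-case hardness is the standard foundation of lattice-based cryptography. The main contributions are as follows.

- **A converse for all efficient receivers (Theorem 1).** If GapSVP is hard, the efficient capacity of a discrete constellation obeys a bound that does not depend on the SNR, throughout the polynomial SNR range. The bound covers every codebook and both slow and fast fading. A version of it allows feedback and channel knowledge at the transmitter.

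- **An equivalence (Theorem 2).** At a fixed load $\beta>1$, the high-SNR slope of the efficient capacity takes one of exactly two values. It is the slope of a linear receiver if GapSVP is hard, and the slope of capacity if GapSVP is easy. The hardness assumption is thus necessary as well as sufficient.

- **Binary signaling (Theorem 3).** If GapSVP is hard, the efficient capacity of a heavily loaded binary LRMS stops growing at no more than about $\frac12\log N$ bits per received symbol, while its capacity keeps growing with the SNR. We give a scheme that comes within about $\frac12\log M$ of this bound.

The separations need an SNR of order at least $M$. They do not settle the regime of [1], in which the load, constellation and SNR are all fixed. For that regime we prove only the reduction in Proposition 2.

### C. Connection to Existing Works

The hardness results in [7], [8] concern worst-case matrices. Average-case links between lattices and Gaussian matrices appear in work on physical-layer secrecy [10], continuous learning with errors [11], [12], sparse regression [13] and binary perceptrons [14]. These works treat particular estimation or search problems. A coding converse must instead handle every possible set of transmitted signals. Artificial channels with a computational gap can be built from one-way functions, but we know of no earlier converse of this kind for a standard channel model.

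Our proof combines two known devices. The first replaces a random matrix by a pseudorandom one that loses information. It was developed for learning with errors (LWE) [9] in [15]–[17]. The second lifts a uniform variable modulo one to a Gaussian variable, as in [12], [14]. We use them to construct a channel that cannot be efficiently distinguished from (1), but whose Shannon capacity is much smaller.

On the achievability side, we use regularized lattice decoding as in [19] and successive cancellation with unequal powers as in [20]. At exponentially large SNR, lattice reduction recovers discrete signals in polynomial time [18], so a converse requires some upper limit on the SNR.

### D. Notations

Vectors and matrices are in boldface, and $\|\cdot\|$ is the Euclidean or operator norm. We write $\log$ for the base-2 logarithm, $h$ for the binary entropy function and $\mathrm{poly}(N)$ for $N^{O(1)}$. A quantity is *negligible* if it is $N^{-\omega(1)}$. The minimum distance of a lattice $\mathcal L$ is $\lambda_1(\mathcal L)$.

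### E. Paper Outline

Section II gives the model, its capacity and the lattice results that we use. Section III presents the converse. Section IV gives the equivalence and treats binary signaling. Longer proofs are in the appendices.

## II. Preliminaries

### A. Coded System Model

We use the real-valued model; Section III-C treats the complex one. Systems are indexed by $M\to\infty$, with $N^{\mu}\le M\le N$ for a constant $\mu>0$. A codeword occupies $L$ channel uses:
$$\mathbf y_l=\mathbf A_l\mathbf x_l+\mathbf n_l,\qquad \mathbf x_l\in\mathcal S^N,\quad l=1,\dots,L.\tag{2}$$
Each $\mathbf A_l$ has IID $\mathcal N(0,1/M)$ entries. Any two of these matrices are either identical or independent, according to a fixed pattern. The noise entries are IID $\mathcal N(0,\sigma^2)$, and $snr=\sigma^{-2}\le\mathrm{poly}(N)$.

The message $w$ is uniform on $\{0,1\}^k$. The rate is $R=k/(LM)$ bits per received symbol. The decoder is given all $\mathbf A_l$ and $\mathbf y_l$, and it may share random bits with the encoder.

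- In an *open-loop* scheme, the codeword depends only on $w$ and random bits.
- In a *closed-loop* scheme, $\mathbf x_l$ may also depend on all the matrices and on $\mathbf y_1,\dots,\mathbf y_{l-1}$.

A scheme is *efficient* if $L,k\le\mathrm{poly}(N)$ and its decoder is a randomized Boolean circuit of size $\mathrm{poly}(N)$. Such a circuit reads its real inputs to $\mathrm{poly}(N)$ bits. A closed-loop encoder must also have polynomial size. No limit is placed on an open-loop encoder, or on the time spent designing the code.

A constellation has *type* $(r,K)$ if there are real numbers $\theta_1,\dots,\theta_r$ such that each of its points equals $\sum_j\theta_ju_j$ for some integers $|u_j|\le K$. We assume that $r$ is constant and that $K$ and $\Theta=\max_j|\theta_j|$ are at most $\mathrm{poly}(N)$.

Every fixed constellation with $Q$ points has type $(Q,1)$. Pulse amplitude modulation ($Q$-PAM) of unit power is
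$$\mathcal S=\tfrac{\Delta}{2}\{\pm1,\pm3,\dots,\pm(Q-1)\},\qquad \Delta=2\sqrt{3/(Q^2-1)},$$
with $Q$ a power of two. It has type $(1,Q-1)$. The case $Q=2$ is binary phase shift keying (BPSK).

We use two standard estimates. First, for $t>0$,
$$\Pr\{\chi^2_M\ge4M\}\le e^{-M/2},\qquad \Pr\{\chi^2_M\le tM\}\le(et)^{M/2}.\tag{3}$$
Second, by [25], the singular values of an $m_1\times m_2$ matrix with IID $\mathcal N(0,1)$ entries and $m_1\ge m_2$ lie in
$$\big[\sqrt{m_1}-\sqrt{m_2}-t,\ \sqrt{m_1}+\sqrt{m_2}+t\big]\tag{4}$$
with probability at least $1-2e^{-t^2/2}$.

### B. LRMS Capacity

**Proposition 1 (High-SNR Capacity).** *Consider $Q$-PAM with $Q\le\mathrm{poly}(N)$ and $\beta\,snr\ge N^{\Omega(1)}$. Let*
$$C=\min\big\{\beta\log Q,\ \tfrac12\log(\beta\,snr)\big\}.\tag{5}$$
*For every $\epsilon\in(0,1)$, rate $(1-\epsilon)C$ is achievable with vanishing block error probability, using uniform inputs, $L=1$ and an unrestricted decoder. No open-loop scheme achieves rate $(1+\epsilon)C$.*

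*Proof:* See Appendix A. ∎

### C. Lattice Problems

An instance of $\mathrm{GapSVP}_\gamma$ consists of a rational basis of a lattice $\mathcal L$ of rank $d$ and a number $t$. The task is to distinguish $\lambda_1(\mathcal L)\le t$ from $\lambda_1(\mathcal L)>\gamma t$.

We call GapSVP *easy with exponent $c$* if a randomized polynomial-time algorithm solves all instances of $\mathrm{GapSVP}_{d^c}$. The algorithm may use $\mathrm{poly}(d)$ bits of advice that depend only on $d$.

**Assumption 1.** *GapSVP is not easy with any constant exponent.*

An LWE sample with secret $\mathbf s\in\mathbb Z_q^d$ is a pair $(\mathbf f,\ \mathbf s^{\mathsf T}\mathbf f/q+e \bmod 1)$. Here $\mathbf f$ is uniform on $\mathbb Z_q^d$ and $e\sim\mathcal N(0,\alpha^2)$. The next lemma combines the classical reduction of [21] with the search-to-decision reduction of [22]; see [23, Theorems 2.16 and 2.17].

**Lemma 1 (GapSVP to LWE).** *Let $q=2^d$ and $\alpha=d^{-c_0}$ for a constant $c_0\ge1$. Suppose that, for all large $d$, a circuit of size $\mathrm{poly}(d)$ distinguishes LWE samples with a common uniform secret from uniform samples in $\mathbb Z_q^d\times[0,1)$, with advantage $1/\mathrm{poly}(d)$. Then GapSVP is easy with exponent $c_0+2$.*

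The next lemma combines the reductions in [24] from bounded distance decoding to the unique shortest vector problem, and from that problem to GapSVP.

**Lemma 2 (Bounded Distance Decoding).** *Suppose that GapSVP is easy with exponent $c$. Then a randomized polynomial-time algorithm with advice finds the point of a rank-$N$ lattice $\mathcal L$ closest to a target, whenever their distance is less than $\lambda_1(\mathcal L)/(2(N+1)^c)$.*

## III. A Converse for Efficient Receivers

### A. Gaussian Matrices with a Hidden Lattice

The idea is to replace $\mathbf A$ by a matrix whose columns lie very close to an unknown lattice. Discrete inputs then produce few distinguishable outputs, even when the noise is very small. Under Assumption 1, an efficient receiver cannot detect the replacement.

Let $\varphi$ be the density of $\mathcal N(0,\tau^2)$, with $\tau\ge1$. For $t\in[0,1)$, let $\mathrm{Lift}(t)$ equal $t+j$ with probability proportional to $\varphi(t+j)$, for $j\in\mathbb Z$.

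**Lemma 3 (Gaussian Lifting).** *If $t$ is uniform, then the law of $\mathrm{Lift}(t)$ is within total variation distance $2e^{-2\pi^2\tau^2}$ of $\mathcal N(0,\tau^2)$.*

*Proof:* By Poisson summation, a $\mathcal N(0,\tau^2)$ variable reduced modulo one has density
$$f(t)=\sum_{j\in\mathbb Z}\varphi(t+j)=1+2\sum_{j\ge1}e^{-2\pi^2\tau^2j^2}\cos(2\pi jt).$$
If $t$ has density $f$, then $\mathrm{Lift}(t)$ is exactly Gaussian. The distance between $f$ and the uniform density is at most $\sum_{j\ge1}e^{-2\pi^2\tau^2j^2}\le2e^{-2\pi^2\tau^2}$. ∎

**Lemma 4 (Hidden Lattice).** *Let $\mathbf B\in\mathbb Z^{M\times d}$ and $\mathbf F\in\mathbb Z^{d\times N}$, and suppose that*
$$\mathbf G\equiv q^{-1}\mathbf B\mathbf F+\mathbf E\pmod 1 .$$
*Then the set $\{(\mathbf G-\mathbf E)\mathbf u:\mathbf u\in\mathbb Z^N\}$ has at most*
$$q^d\big[\sqrt{2\pi e}\,(\varrho+\tfrac12)\big]^M$$
*points of norm at most $\varrho\sqrt M$.*

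*Proof:* The vector $(\mathbf G-\mathbf E)\mathbf u$ lies in $\mathbb Z^M+q^{-1}\mathbf B(\mathbf F\mathbf u \bmod q)$. Hence the set lies in at most $q^d$ cosets of $\mathbb Z^M$.

Within one coset, the unit cubes centered at the points in question have disjoint interiors. They lie in the ball of radius $(\varrho+\frac12)\sqrt M$, whose volume is at most $[\sqrt{2\pi e}(\varrho+\frac12)]^M$. ∎

### B. The Rate Bound

**Theorem 1 (Computational Converse).** *Let $\mathcal S$ have type $(r,K)$, and define*
$$R_0=r\log\big(10K\sqrt N\ln N\big).\tag{6}$$
*Fix $p\in[0,\frac12)$ and $\gamma>0$. Suppose that for all large $M$ an efficient open-loop scheme has rate $R$ with*
$$(1-h(p))R\ge R_0,\tag{7}$$
*and recovers all but at most $pk$ message bits with probability at least $N^{-\gamma}$. Then GapSVP is easy with some constant exponent.*

*The same holds for efficient closed-loop schemes, with $K$ replaced by $\frac32K\sqrt\beta$ in (6).*

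*Proof:* See Appendix B. ∎

We make the following remarks on Theorem 1.

- The bound $R_0$ contains neither the SNR nor the decoding complexity. These affect only the GapSVP exponent that a scheme above the bound would yield.
- For $Q$-PAM, $R_0\le\log Q+\frac12\log N+O(\log\log N)$. For any fixed constellation, $R_0=O(\log N)$.
- The case $p=0$ is a strong converse, since even an inverse-polynomial probability of success is excluded. The case $p>0$ excludes a vanishing bit error rate at rates a constant factor above $R_0$.
- The decoder is used as a black box. The theorem applies to AMP with any efficient component decoder, and equally to turbo, algebraic and lattice-reduction receivers.

### C. Other Channel Models

*1) Complex signaling:* Let $\mathbf A$ be complex IIDG, and let $\mathbf x=\theta\mathbf u$ with $\mathbf u\in\mathbb Z[\mathrm i]^N$ and $|u_j|\le K$. This includes QPSK and square QAM. Apply the construction in Appendix B to the $2M$ rows of the real and imaginary parts, with a common $\mathbf F$. Then $(\mathbf G-\mathbf E)\mathbf u$ lies in
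$$\mathbb Z[\mathrm i]^M+q^{-1}(\mathbf B_{\rm Re}+\mathrm i\mathbf B_{\rm Im})\mathbb Z[\mathrm i]^d,$$
which is a union of at most $q^{2d}$ cosets of $\mathbb Z^{2M}$. The same proof gives the open-loop bound $2\log(K\sqrt N\ln N)+O(1)$ per complex received symbol.

*2) Right-orthogonally invariant matrices:* The open-loop bound also holds for the real version of the ensembles in [5]. Let $\mathbf A=\mathbf T\mathbf V$, where $\mathbf V$ has $M$ Haar-distributed orthonormal rows and $\mathbf T$ is a fixed $M\times M$ matrix with $\|\mathbf T\|\le\mathrm{poly}(N)$. Suppose that $\beta$ is bounded away from one.

Given an IIDG matrix $\mathbf G$ and the observation $\mathbf G\mathbf x+\mathbf n'$ with noise variance $\sigma'^2$, a receiver can form
$$\mathbf W=\mathbf T(\mathbf G\mathbf G^{\mathsf T})^{-1/2},\qquad \mathbf A=\mathbf W\mathbf G,\qquad \mathbf y=\mathbf W(\mathbf G\mathbf x+\mathbf n')+\mathbf n'',$$
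where $\mathbf n''\sim\mathcal N(\mathbf 0,\sigma^2\mathbf I-\sigma'^2\mathbf W\mathbf W^{\mathsf T})$. By (4), this covariance is nonnegative for some $\sigma'=1/\mathrm{poly}(N)$, except with negligible probability. A decoder for $\mathbf A$ thus gives a decoder for an IIDG system with a polynomially larger SNR, to which (6) applies unchanged.

## IV. Efficient Capacity of an LRMS

We now measure rates in units of $\log N$. Let $D$ be the supremum of all $t$ such that open-loop schemes with $R\ge t\log N$ and vanishing block error probability exist for all large $M$. Let $D_{\rm eff}$ be the corresponding supremum over efficient schemes.

### A. Fixed Load

Fix $\beta>1$ and $a,b>0$. Take $N=\lfloor\beta M\rfloor$, $Q$-PAM with $Q=N^{a+o(1)}$, and $snr=N^{2b}$. By Proposition 1,
$$D(a,b)=\min\{\beta a,b\}.\tag{8}$$

**Theorem 2 (Equivalence).**

*(i) Unconditionally, $D_{\rm eff}(a,b)\ge\min\{a,b\}$.*

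*(ii) If Assumption 1 holds, then $D_{\rm eff}(a,b)\le\min\{a+\frac12,b\}$.*

*(iii) If GapSVP is easy with exponent $c$, then $D_{\rm eff}(a,b)\ge\min\{\beta a,\ b-\beta(c+\frac12)\}$.*

*Consequently,*
$$\lim_{t\to\infty}\frac{D_{\rm eff}(ta,tb)}{t}=\begin{cases}\min\{a,b\},&\text{if Assumption 1 holds},\\ \min\{\beta a,b\},&\text{otherwise.}\end{cases}\tag{9}$$

*Proof:* Parts (i) and (iii) are proved in Appendix C. For (ii), note that $R_0=(a+\frac12+o(1))\log N$. If $D_{\rm eff}>a+\frac12$, then Theorem 1 with $p=0$ contradicts Assumption 1. Also, $D_{\rm eff}\le D\le b$. Equation (9) follows from (i)–(iii) and (8). ∎

Theorem 2 has three consequences.

- Under Assumption 1, capacity is not efficiently achievable whenever $\min\{\beta a,b\}>a+\frac12$. For example, with $\beta=2$, $Q\approx N$ and $snr=N^4$, the capacity is about $2\log N$ and the efficient capacity is at most about $1.5\log N$.
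- Under Assumption 1 and for $b\ge\beta a$, the efficiently achievable fraction of capacity lies between $1/\beta$ and $(1+\frac1{2a})/\beta$. For large $a$, almost all the gain from having more inputs than outputs is lost.
- No intermediate slope is possible. An efficient scheme that exceeds $a+\frac12$ at a single pair $(a,b)$ yields efficient schemes within an additive $O(\log N)$ of capacity at every pair. The implied constant does not depend on the pair.

### B. Binary Signaling

**Theorem 3 (BPSK).** *Let $M=N^{\mu+o(1)}$ with $0<\mu<1$, and let $\beta\,snr=N^{2b}$ with $b>0$. For BPSK,*
$$D=b,\qquad D_{\rm eff}\ge\min\Big\{\frac{1-\mu}2,\ b\Big\}.$$
*If Assumption 1 holds, then $D_{\rm eff}\le\min\{\frac12,b\}$.*

*Proof:* The value of $D$ follows from Proposition 1. The upper bound follows from Theorem 1 with $r=K=1$. The lower bound is proved in Appendix D. ∎

Under Assumption 1, efficient schemes therefore achieve at most a fraction $1/(2b)$ of capacity. The two bounds on $D_{\rm eff}$ meet as $\mu\to0$.

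A logarithmic load already produces a gap. Let $\beta\sim\kappa\log N$ with $\kappa>\frac12$, and let $snr=N^{2\kappa}$. By Proposition 1, binary codes of rate approaching one are decodable. By Theorem 1, efficiently decodable codes have rate at most $1/(2\kappa)+o(1)$ under Assumption 1.

### C. Comparison with the Fixed-Parameter Regime

When $\beta$, $\mathcal S$ and $snr$ are all fixed, the capacity is bounded and lies below (6). Theorem 1 then gives no information. A different reduction relates this regime to uncoded detection.

**Proposition 2 (Fixed Parameters).** *Consider BPSK with $L=1$. Suppose that a codebook of $2^k$ distinct words has a decoder of size $T$ that outputs the transmitted word with probability at least $\frac12$. Then, for uniform uncoded $\mathbf x$, a circuit of size $2^{N-k}\mathrm{poly}(N,T)$ maps $(\mathbf A,\mathbf y)$ to a list that contains $\mathbf x$ with probability at least $\frac14$.*

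*Proof:* Put $\mathbf A'=\mathbf A\,\mathrm{diag}(\mathbf x)$. Draw a uniform sign vector $\mathbf s$, run the decoder on $(\mathbf A\,\mathrm{diag}(\mathbf s),\mathbf y)$, and multiply its output entrywise by $\mathbf s$.

The entrywise product $\mathbf c$ of $\mathbf s$ and $\mathbf x$ is uniform and independent of $(\mathbf A',\mathbf n)$. The decoder sees $(\mathbf A'\mathrm{diag}(\mathbf c),\ \mathbf A'\mathbf 1+\mathbf n)$, which is a realization of (1) with input $\mathbf c$.

Given $(\mathbf A',\mathbf n)$, let $\pi$ be the probability of correct decoding for a uniform codeword $\mathbf c$. Since $\mathrm E\pi\ge\frac12$, we have $\Pr\{\pi\ge\frac14\}\ge\frac13$. On this event, each trial returns $\mathbf x$ with probability at least $2^{k-N}/4$. Hence $8\cdot2^{N-k}$ independent trials succeed with probability at least $(1-e^{-2})/3>\frac14$. ∎

Suppose that, at some load, this list task requires size $2^{\xi N}$ for a constant $\xi>0$ independent of $snr$. Single-block codes with efficient encoders and decoders then have $k/N\le1-\xi+o(1)$. The capacity, however, tends to one bit per transmitted symbol as $snr\to\infty$ (see Appendix A). This exponential hypothesis is not a standard one, and we do not derive it from Assumption 1.

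## V. Conclusion

At polynomially large SNR, the constrained capacity of an overloaded LRMS can be out of reach for every efficient receiver, whatever code is used. At fixed load, attaining its high-SNR slope efficiently is equivalent to approximating worst-case lattice minimum distances within a polynomial factor.

Two problems remain open. One is to close the gap of about $\frac12\log M$ between our upper and lower bounds. The other is to obtain a converse from a standard assumption when the load, constellation and SNR are all fixed.

## Appendix A: Proof of Proposition 1

A channel use carries at most $N\log Q$ bits. Every PAM point has magnitude at most $\sqrt3$, so in an open-loop scheme each entry of $\mathbf y_l$ has second moment at most $3\beta+\sigma^2$. The mutual information per received symbol, given the matrices, is therefore at most $\min\{\beta\log Q,\frac12\log(1+3\beta\,snr)\}$. Fano's inequality gives the converse.

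For achievability, draw $2^k$ independent uniform words from $\mathcal S^N$. Decode to the unique word satisfying $\|\mathbf y-\mathbf A\mathbf x\|\le2\sigma\sqrt M$. By (3), the transmitted word $\mathbf x$ fails this test with probability at most $e^{-M/2}$. If it passes, another word $\mathbf x'$ can pass only if $\|\mathbf A(\mathbf x-\mathbf x')\|\le4\sigma\sqrt M$.

Let $Z=\|\mathbf x-\mathbf x'\|^2/N$. Given the two words, $\|\mathbf A(\mathbf x-\mathbf x')\|^2$ is distributed as $\beta Z\chi_M^2$. Hence, for any $t_0>0$, (3) gives
$$P_e\le e^{-M/2}+2^k\Pr\{Z\le t_0\}+2^k\,\mathrm E\Big[\Big(\frac{16e}{\beta\,snr\,Z}\Big)^{M/2};\ Z>t_0\Big].\tag{10}$$

Since $Q\Delta\ge2\sqrt3$, for every $\lambda>0$ we have
$$\mathrm E\,e^{-\lambda(x_1-x_1')^2}\le\frac1Q\sum_{v\in\mathbb Z}e^{-\lambda\Delta^2v^2}\le\frac1Q+\frac1{\sqrt\lambda}.$$
Write $\ell=\ln N$. The Chernoff bound with $\lambda=1/(t\ell)$ yields
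$$\Pr\{Z\le t\}\le e^{N/\ell}\big(Q^{-1}+\sqrt{t\ell}\big)^N.$$

Choose $t_0=Q^{-2}\ell^{-3}$. Then $\Pr\{Z\le t_0\}\le e^{2N/\ell}Q^{-N}$. For $t\ge t_0$ and large $N$,
$$\Pr\{Z\le t\}\le\min\{1,16\ell^3t\}^{N/2}\le(16\ell^3t)^{M/2}.$$
Since $Z\le12$, the range $Z>t_0$ splits into $O(\log N)$ dyadic intervals. Substituting in (10),
$$P_e\le e^{-M/2}+2^ke^{2N/\ell}Q^{-N}+O(\log N)\,2^k\Big(\frac{512e\,\ell^3}{\beta\,snr}\Big)^{M/2}.$$
This tends to zero for $k=\lceil(1-\epsilon)MC\rceil$, which proves the proposition.

For the claim in Section IV-C, take BPSK, fixed $\beta$ and $t_0=4\delta$ with $0<\delta<\frac12$. Then $\Pr\{Z\le t_0\}\le2^{-N(1-h(\delta))}$. The expectation in (10) is at most $2^{-N}$ once $snr$ is a sufficiently large constant. Every code rate below $1-h(\delta)$ is then achievable.

## Appendix B: Proof of Theorem 1

### A. The Test

Set
$$\tau=\ln N,\qquad d=\lfloor M^{1/3}\rfloor,\qquad q=2^d,\qquad\alpha=d^{-c_0}.$$
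Since $N\le(d+1)^{3/\mu}$, we can choose the constant $c_0\ge1$ so that, for all large $M$,
$$NK\alpha\tau\le\tfrac12,\qquad \frac{Lr\Theta NK\alpha}{\sigma}\le\tfrac14N^{-\gamma}.\tag{11}$$
Put $K'=K$ in the open-loop case and $K'=\frac32K\sqrt\beta$ in the closed-loop case.

The test receives matrices $\mathbf U_l\in[0,1)^{M\times N}$, one for each distinct matrix in (2). It proceeds as follows.

1. Apply $\mathrm{Lift}$ independently to each entry of $\mathbf U_l$ to obtain $\mathbf G_l$. Set $\mathbf A_l=\mathbf G_l/(\tau\sqrt M)$.
2. Draw $w$ and run the coding scheme over these matrices with fresh noise. Let $\hat w$ be the output. Write $\mathbf x_l=\sum_j\theta_j\mathbf u_{l,j}$, where the entries of $\mathbf u_{l,j}$ are integers of magnitude at most $K$.
3. Accept if $\hat w$ differs from $w$ in at most $pk$ positions and
$$\|\mathbf G_l\mathbf u_{l,j}\|\le2\tau K'\sqrt{NM}\quad\text{for all }l,j.\tag{12}$$

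We compare two input distributions. In the *uniform* case, all entries of the distinct $\mathbf U_l$ are independent and uniform. In the *structured* case,
$$\mathbf U_l=q^{-1}\mathbf B_l\mathbf F+\mathbf E_l\bmod1.\tag{13}$$
Here $\mathbf F\in\mathbb Z_q^{d\times N}$ and $\mathbf B_l\in\mathbb Z_q^{M\times d}$ are uniform, and $\mathbf E_l$ has IID $\mathcal N(0,\alpha^2)$ entries. The matrix $\mathbf F$ is common to all $l$. The pairs $(\mathbf B_l,\mathbf E_l)$ are independent for distinct channel matrices.

### B. The Uniform Case

There are at most $LMN$ distinct entries. By Lemma 3, replacing all $\mathbf G_l$ by exactly Gaussian matrices changes probabilities negligibly. The scheme then runs over the true channel (2).

In an open-loop scheme, $\mathbf u_{l,j}$ is independent of $\mathbf G_l$ and has norm at most $K\sqrt N$. So (12) fails with probability at most $Lre^{-M/2}$, by (3).

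In a closed-loop scheme, (4) gives $\|\mathbf G_l\|\le3\tau\sqrt N$ for all $l$, except with negligible probability. Then $\|\mathbf G_l\mathbf u_{l,j}\|\le3\tau KN$, which is (12).

In both cases,
$$\Pr\{\text{accept}\}\ge N^{-\gamma}-N^{-\omega(1)}.\tag{14}$$

### C. The Structured Case

Except with negligible probability, every entry of every $\mathbf E_l$ has magnitude at most $\alpha\tau$. Fix matrices $\mathbf F,\mathbf B_l,\mathbf E_l,\mathbf G_l$ for which this holds. For every possible input,
$$\|\mathbf E_l\mathbf u_{l,j}\|\le\sqrt M\,NK\alpha\tau.\tag{15}$$

Consider a modified test in which the channel output is
$$\tilde{\mathbf y}_l=\frac1{\tau\sqrt M}\sum_j\theta_j\mathbf z_{l,j}+\mathbf n_l,\qquad \mathbf z_{l,j}=(\mathbf G_l-\mathbf E_l)\mathbf u_{l,j}.\tag{16}$$
The encoder and decoder still receive the matrices $\mathbf A_l$.

Given the past and the current input, $\mathbf y_l$ and $\tilde{\mathbf y}_l$ are Gaussian with covariance $\sigma^2\mathbf I$. By (15), their means differ in norm by at most $r\Theta NK\alpha$. Their total variation distance is therefore at most $r\Theta NK\alpha/\sigma$. Couple the two tests one channel use at a time. By (11), their acceptance probabilities differ by at most $\frac14N^{-\gamma}$.

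In the modified test, also fix the noise and all random bits of the encoder and decoder. These are independent of $w$. By (16), $\hat w$ is now a function of the tuple $(\mathbf z_{l,j})_{l,j}$. This remains true with feedback.

If the test accepts, then (11), (12) and (15) give
$$\|\mathbf z_{l,j}\|\le\big(2\tau K'\sqrt N+\tfrac12\big)\sqrt M.$$
Lifting preserves residues modulo one, so Lemma 4 applies to $\mathbf G_l$. For large $N$, each $\mathbf z_{l,j}$ is thus confined to a set of at most
$$q^d\big[\sqrt{2\pi e}\,(2\tau K'\sqrt N+1)\big]^M\le q^d\big(9\tau K'\sqrt N\big)^M$$
points, and this set does not depend on $w$.

Each tuple determines one $\hat w$, and at most $2^{kh(p)}$ messages lie within distance $pk$ of it. By (7), the fraction of messages that lead to acceptance is at most
$$2^{-k(1-h(p))}\big[q^d(9\tau K'\sqrt N)^M\big]^{rL}\le\big(q^d\,0.9^M\big)^{rL}.$$
This is negligible because $q^d\le2^{M^{2/3}}$. Hence, in the structured case,
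$$\Pr\{\text{accept}\}\le\tfrac14N^{-\gamma}+N^{-\omega(1)}.\tag{17}$$

### D. Reduction to LWE

By (14) and (17), the test has advantage at least $\frac34N^{-\gamma}-N^{-\omega(1)}$.

In the closed-loop case, the test has polynomial size. In the open-loop case, averaging gives a message and a choice of the scheme's random bits that preserve the advantage. We store that message, its codeword and the random bits read by the decoder in the circuit. The encoder need not be run.

The real arithmetic and the sampling can be carried out to $\mathrm{poly}(N)$ bits with negligible statistical error. Indeed, the matrix entries and channel outputs have densities bounded by $2^{\mathrm{poly}(N)}$. Computing with polynomially many additional bits therefore reproduces the digits that the scheme reads, except with negligible probability. We obtain a polynomial-size circuit with advantage at least $\frac12N^{-\gamma}$.

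The distinct matrices $\mathbf U_l$ have at most $LM$ rows in total. Replace these rows one at a time from uniform to structured, using the same $\mathbf F$. At some step, the acceptance probability changes by at least $N^{-\gamma}/(2LM)$.

A structured row, together with $\mathbf F$, consists of exactly $N$ LWE samples with a common uniform secret. Given $N$ challenge samples, place them in the row of that step. Generate the earlier rows from $\mathbf F$ with fresh secrets and errors, and generate the later rows uniformly. This gives an LWE distinguisher of size $\mathrm{poly}(d)$ and advantage $1/\mathrm{poly}(d)$.

Every large $d$ arises by taking $M=d^3$. Lemma 1 completes the proof. ∎

## Appendix C: Achievability in Theorem 2

Both schemes are uncoded and use $L=1$. For $0<a'<a$, choose a power of two $Q'=N^{a'+o(1)}$, and keep every $(Q/Q')$-th point of $\mathcal S$. The resulting points are $x_0+\Delta'u$ for $u=0,\dots,Q'-1$, with $\Delta'\ge1/Q'$. The receiver subtracts the known contribution of $x_0$.

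### A. Proof of Part (i)

Let $a'<\min\{a,b\}$ and $\epsilon\in(0,1)$. Send data on $m=\lfloor(1-\epsilon)M\rfloor$ inputs, and send $x_0$ on the others.

By (4), the active submatrix has least singular value at least $\epsilon/4$ with probability tending to one. After zero forcing, each noise entry is then Gaussian with standard deviation at most $4\sigma/\epsilon$. Since $\Delta'/\sigma\ge N^{b-a'+o(1)}$, rounding recovers all symbols with probability tending to one.

The rate is $((1-\epsilon)a'+o(1))\log N$. Let $\epsilon\to0$ and $a'\to\min\{a,b\}$.

### B. Proof of Part (iii)

We may assume that $b/\beta>c+\frac12$, since otherwise there is nothing to prove. Let $0<a'<\min\{a,\ b/\beta-c-\frac12\}$, and send data on all $N$ inputs. The receiver holds $\mathbf y'=\Delta'\mathbf A\mathbf u+\mathbf n$. Define the rank-$N$ lattice
$$\mathcal L=\big\{(\Delta'\mathbf A\mathbf v/\sigma,\ \mathbf v/Q'):\mathbf v\in\mathbb Z^N\big\}.$$
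By (3), the target $(\mathbf y'/\sigma,\mathbf 0)$ is within distance $\sqrt{4M+N}\le\sqrt{5N}$ of the lattice point indexed by $\mathbf u$, except with probability $e^{-M/2}$.

Put $\varrho=5(N+1)^c\sqrt N$. If $\lambda_1(\mathcal L)>\varrho$, then Lemma 2 recovers $\mathbf u$. The slack between $2\sqrt5$ and $5$ absorbs the rounding of the basis and target to $N$ fractional bits.

If $\lambda_1(\mathcal L)\le\varrho$, then some nonzero $\mathbf v\in\mathbb Z^N$ satisfies $\|\mathbf v\|\le\varrho Q'$ and $\|\mathbf A\mathbf v\|\le\varrho\sigma Q'$. For fixed $\mathbf v$, (3) bounds the probability of the second inequality by $(\sqrt e\,\varrho\sigma Q'/\|\mathbf v\|)^M$.

At most $(6\cdot2^j)^N$ integer vectors satisfy $2^j\le\|\mathbf v\|<2^{j+1}$. Since $N\ge M$, each shell with $1\le2^j\le\varrho Q'$ contributes at most
$$(6\cdot2^j)^N\Big(\frac{\sqrt e\,\varrho\sigma Q'}{2^j}\Big)^M\le6^Ne^{M/2}(\varrho Q')^N\sigma^M=N^{M[\beta(a'+c+1/2)-b+o(1)]}.$$
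The exponent is negative, and there are $O(\log N)$ shells. The error probability therefore vanishes at rate $(\beta a'+o(1))\log N$. Letting $a'$ approach its upper limit proves (iii). ∎

## Appendix D: Achievability in Theorem 3

We create unequal received powers by repeating symbols across inputs. Fix $\epsilon\in(0,\frac1{16})$ and define
$$m=\lfloor\epsilon M\rfloor,\qquad P_0=\max\{\sigma^2,\epsilon^{-2}\},\qquad g_j=\lceil\epsilon P_{j-1}\rceil,\qquad P_j=P_{j-1}+mg_j/M.$$
Let $J$ be the largest index with $P_J\le P_0+\beta$. Then $J=O(\log N)$.

Layer $j$ consists of $m$ groups of $g_j$ inputs, and all inputs in a group send the same sign. The $J$ layers use $M(P_J-P_0)\le N$ inputs. The remaining inputs send $+1$, and the receiver subtracts their contribution. After adding noise to raise the noise variance to $P_0$, it holds
$$\sum_{j=1}^J\mathbf H_j\mathbf s_j+\mathbf n',\qquad\mathbf s_j\in\{\pm1\}^m.$$
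The $\mathbf H_j$ are independent $M\times m$ matrices with IID $\mathcal N(0,g_j/M)$ entries.

Decode the layers in the order $J,\dots,1$. To bound the probability of a first error at layer $j$, subtract the true higher layers. For every value of their symbols, the lower layers and the noise sum to a $\mathcal N(\mathbf 0,P_{j-1}\mathbf I)$ vector independent of $\mathbf H_j$.

By (4), the least singular value of $\mathbf H_j$ is at least $\sqrt{g_j}(1-2\sqrt\epsilon)$, except with negligible probability. Zero forcing then gives $\mathbf s_j$ plus Gaussian noise whose covariance is at most $\mathbf I/s$, where $s=\epsilon(1-2\sqrt\epsilon)^2$. Adding independent noise turns this into a memoryless binary-input Gaussian channel with SNR $s$.

That channel has capacity $(1-O(\sqrt\epsilon))\frac\epsilon2\log e$. Split each layer into polar codewords of length about $\sqrt m$. By [26], a fraction $1-\epsilon$ of this capacity is achieved in polynomial time with negligible block error probability.

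Finally, $P_j/P_{j-1}\le1+(m/M)\epsilon(1+\epsilon)$ and $P_{J+1}>\beta$. Hence
$$(J+1)\frac mM\,\epsilon(1+\epsilon)\ge\ln(\beta/P_0).$$
The total rate therefore satisfies
$$R\ge(1-O(\sqrt\epsilon))\,\tfrac12\log(\beta/P_0)-O(1).$$
Since $\beta/P_0=N^{\min\{2b,\,1-\mu\}+o(1)}$, letting $\epsilon\to0$ proves the lower bound. ∎
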